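\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\sO}{\mathcal O}
\newcommand{\ratl}{\dashrightarrow}
\DeclareMathOperator{\mld}{mld}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}

\newtheoremstyle{citing}{}{}{\itshape}{}{\bfseries}{\textbf{.}}{.5em}{\thmnote{#3}}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
{\theoremstyle{citing}\newtheorem*{custom}{}}
\numberwithin{equation}{section}

\title{On flips and flops of double points}
\author{Claude}
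\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that in every fixed dimension $n\geq 5$ a single flip of a locally factorial terminal variety with only hypersurface double points can have arbitrarily large Cartier index, and we give an analogue for flops in dimension $n\geq4$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec intro}

Termination of arbitrary sequences of flips is a central open problem of the minimal model program. Shokurov \cite{Sho} reduced it to two conjectures on minimal log discrepancies (mlds): lower semi-continuity (LSC) and the ascending chain condition (ACC). A proof of LSC has recently been given by Landi \cite{Lan}, and Hashizume \cite{Has} has proved termination for klt pairs with big boundary or big log canonical divisor. In general, ACC is still missing.

One way around ACC is to show that the singularities met along the program stay in a small class. Lehn and Pacienza \cite{LP} did this for irreducible symplectic manifolds. There the singularities do not change under flips, so that only finitely many mlds occur by a theorem of Kawakita \cite{Kaw14}. In the big case, Han, Qi and Zhuang \cite{HQZ} bound all Cartier indices along the program in terms of the initial pair. It is natural to ask whether such control can come from the usual local invariants of the initial variety, namely its Cartier indices, multiplicities and embedding dimensions. We show that it cannot, even for one step and even when these invariants are as small as they can be on a singular variety.

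\begin{custom}[Theorem \ref{thm flip}]
Let $n\geq5$ and $r\geq3$. There is a flip $X\ratl X^+$ of projective $\Q$-factorial terminal $n$-folds such that $X$ is locally factorial and has only hypersurface double points, while $X^+$ has a unique singular point $p$, of type $\frac1r(1^{n-2},-1,-1)$. The Cartier index of $K_{X^+}$ is $r/\gcd(r,n-4)$, and $\mld(p,X^+)=2+(n-4)/r$.
\end{custom}

The same construction applies when the canonical class is trivial on the contracted curves.

\begin{custom}[Theorem \ref{thm flop}]
Let $r\geq3$. There is a flop $X\ratl X^+$ of projective $\Q$-factorial terminal fourfolds such that $X$ is locally factorial and has only hypersurface double points, while $X^+$ has a unique singular point, of type $\frac1r(1,1,-1,-1)$. In particular $X^+$ carries a Weil divisor of Cartier index $r$.
\end{custom}

\begin{corollary}\label{cor main}
Fix $n\geq5$. The Cartier index of the canonical divisor and the embedding dimensions of the flip of a projective $\Q$-factorial terminal $n$-fold $X$ are not bounded in terms of the Cartier indices of Weil divisors, the multiplicities and the embedding dimensions of $X$. Flips of locally factorial terminal $n$-folds with only hypersurface double points realize infinitely many mlds at closed points.
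\end{corollary}

These results fall short of the main problem. They prove neither termination nor ACC in any new case, and they contradict neither, since the mlds we find decrease with $r$. What they show is that the strategy of \cite{LP} has no extension based on these local invariants.

Let us compare with earlier work. Flops of terminal threefolds preserve the analytic singularity type \cite{Kol}, and the flip of a smooth fourfold is smooth \cite{Kaw89}. Toric flips already show that the index can grow, and a well-known toric flop, which I know from Matsuki's work, turns a smooth fourfold into one with a point of type $\frac12(1,1,1,1)$. In a toric variety, however, a large local class group forces a non-factorial point, so factoriality and double points on one side do not give unbounded examples as readily. The description of flips by $\Gm$-quotients is due to Reid and Thaddeus \cite{Tha}, and Brown \cite{Bro} studied threefold flips arising from hypersurfaces in this way. We use the same method. The point is to choose an equation $uv=g$ in which the large weight of $v$ is cancelled by the weight of the equation. It then contributes nothing to the canonical class, but it survives as a stabilizer on the flipped side.

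\section{Minimal log discrepancies}\label{sec mld}

\subsection{Notations and conventions}
We work over $\C$ and follow \cite{KM}. A \emph{hypersurface double point} is a point of multiplicity two at which the variety is analytically a hypersurface. The \emph{Cartier index} of a $\Q$-Cartier Weil divisor $D$ is the least $m>0$ such that $mD$ is Cartier. For a closed point $p$, the number $\mld(p,X)$ is the minimum of the log discrepancies of the divisors over $X$ with center $p$. We write $\frac1r(w_1,\dots,w_n)$ for the quotient of $\A^n$ by $\mu_r$ acting with weights $w_i$, and $1^a$ for $a$ weights equal to $1$.

\subsection{Two families of singularities}

\begin{lemma}\label{lemma quotient}
Let $a\geq2$ and $r\geq2$. Let $Q=\frac1r(1^a,-1,-1)$, with coordinates $x_1,\dots,x_a,y_1,y_2$ upstairs, and let $p\in Q$ be the image of the origin.
\begin{enumerate}
\item $Q$ is $\Q$-factorial and terminal, and $p$ is its only singular point.
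\item $\mld(p,Q)=2+(a-2)/r$.
\item The image of $\{y_1=0\}$ has Cartier index $r$, and $K_Q$ has Cartier index $r/\gcd(r,a-2)$.
\item The embedding dimension of $Q$ at $p$ is at least $r+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
The action is free outside the origin. Hence $Q\setminus\{p\}$ is smooth, and the local class group at $p$ is the character group $\Z/r$. The function $y_1$ has weight $-1$ and the standard volume form has weight $a-2$, which gives (3).

By the Reid--Tai formula \cite[\S4]{Rei}, $\mld(p,Q)$ is the minimum of $a+2$ and of the ages of the non-trivial elements of $\mu_r$. For $1\leq k\leq r-1$ these ages are
\[
a\,\frac kr+2\Bigl(1-\frac kr\Bigr)=2+\frac{k(a-2)}r .
\]
This proves (2), and with it (1).

Finally, the $r+1$ monomials of degree $r$ in $x_1,x_2$ are invariant, and none of them is a product of two non-constant invariant monomials. So they are linearly independent in $\mathfrak m_p/\mathfrak m_p^2$.
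\end{proof}

\begin{lemma}\label{lemma cA}
For $d\geq2$, the product of $\{uv=y_1^d+y_2^d\}\subset\A^4$ with a smooth variety is terminal, and its singular points are hypersurface double points.
\end{lemma}

\begin{proof}
The first factor has an isolated singularity of multiplicity two, whose section by $y_2=0$ is the Du Val point $A_{d-1}$. Isolated compound Du Val points are terminal \cite[Theorem 5.34]{KM}, and a product with a smooth variety remains terminal.
\end{proof}

\section{The construction}\label{sec construction}

Fix $a\geq2$ and $r\geq3$. Let $\Gm$ act on $\A^{a+4}$ with the following weights:
\[
\begin{array}{c|cccc}
\text{coordinate}&u&x_1,\dots,x_a&v&y_1,\ y_2\\ \hline
\text{weight}&1&1&-r&-1
\end{array}
\]
Put
\begin{equation}\label{eq W}
g=y_1^{r-1}+y_2^{r-1}(1+x_1y_2),\qquad W=\{uv=g\}\subset\A^{a+4}.
\end{equation}
Both $uv$ and $g$ have weight $1-r$. So $W$ is invariant, and its coordinate ring $R=\bigoplus_{m\in\Z}R_m$ is graded by weight.

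\begin{proposition}\label{prop W}
The ring $R$ is factorial. The singular locus of $W$ is $\{u=v=y_1=y_2=0\}$.
\end{proposition}

\begin{proof}
As a polynomial in $x_1$, the function $g$ has degree one and coprime coefficients $y_1^{r-1}+y_2^{r-1}$ and $y_2^r$. Hence $g$ is irreducible, and so is $uv-g$. Thus $R$ is a domain, and $R/(u)=\C[v,x,y]/(g)$ is a domain as well. So $u$ is a prime element of $R$. Since $R[u^{-1}]=\C[u^{\pm1},x,y]$ is factorial, so is $R$, by Nagata's criterion.

At a singular point, the derivatives of $uv-g$ with respect to $v,u,y_1,x_1$ vanish. This gives $u=v=0$, $y_1^{r-2}=0$ and $y_2^r=0$. Conversely, the equation and all its first derivatives vanish on $\{u=v=y_1=y_2=0\}$, because $r\geq3$.
\end{proof}

Consider the varieties
\[
Z=\Spec R_0,\qquad Y=\Proj\bigoplus_{m\geq0}R_m,\qquad Y^+=\Proj\bigoplus_{m\geq0}R_{-m},
\]
with their projective morphisms $f\colon Y\to Z$ and $f^+\colon Y^+\to Z$. They are normal of dimension $a+2$. The varieties $Y$ and $Y^+$ are the geometric quotients of $W\setminus\{u=x=0\}$ and $W\setminus\{v=y=0\}$ respectively; see \cite[\S1]{Tha}.

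Let $o\in Z$ be the image of the origin. No coordinate has weight zero, so the preimage of $o$ in $W$ is $\{u=x=0\}\cup\{v=y=0\}$. On the complement of this set the orbits are closed and the action is free. Therefore $f$ and $f^+$ are isomorphisms over $Z\setminus\{o\}$. Moreover $Z\setminus\{o\}$ is smooth by Proposition \ref{prop W}. The fibres over $o$ are
\begin{equation}\label{eq fibres}
F=\PP^a,\qquad F^+=\{y_1^{r-1}+y_2^{r-1}=0\}\subset\PP(r,1,1).
\end{equation}
They have codimension $2$ and $a+1$, so $f$ and $f^+$ are small. Let $D\subset Y$ and $D^+\subset Y^+$ be the divisors defined by $y_1=0$. They are strict transforms of each other.

\begin{proposition}\label{prop Y}
The variety $Y$ is locally factorial and terminal, and its singular points are hypersurface double points. The divisor $-D$ is $f$-ample, and $K_Y\sim(a-2)D$.
\end{proposition}

\begin{proof}
The coordinates $u,x_i$ have weight one. Hence $W\setminus\{u=x=0\}\to Y$ is a Zariski locally trivial $\Gm$-bundle, and $Y$ is locally factorial by Proposition \ref{prop W}.

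More explicitly, let $T$ be the total space of $\sO(-r)\oplus\sO(-1)^{\oplus2}$ over $\PP^a$, and write $\sO_T(1)$ for the pullback of $\sO_{\PP^a}(1)$. Then $Y\subset T$ is the zero scheme of the section $uv-g$ of $\sO_T(1-r)$. We have $\omega_T\cong\sO_T(-a-1+r+2)$, so adjunction gives
\[
\omega_Y\cong\sO_Y(2-a).
\]
Now $\sO_Y(1)$ is $f$-ample and $y_1$ is a section of $\sO_Y(-1)$. This proves the assertions on $D$ and $K_Y$.

A singular point of $Y$ lies on $\{u=v=y_1=y_2=0\}$, in some chart $x_i=1$. Near it the function $1+x_1y_2$ has a holomorphic $(r-1)$-st root $h$, equal to $1$ on $\{y_2=0\}$. Taking $hy_2$ as a new coordinate in place of $y_2$ turns the equation into $uv=y_1^{r-1}+y_2^{r-1}$. We conclude by Lemma \ref{lemma cA}.
\end{proof}

\begin{proposition}\label{prop Yplus}
The variety $Y^+$ has a unique singular point $p$, which is of type $\frac1r(1^a,-1,-1)$. The divisor $D^+$ is $f^+$-ample and has Cartier index $r$, and $K_{Y^+}\sim(a-2)D^+$.
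\end{proposition}

\begin{proof}
On $\{y_j\neq0\}$ the variety $W$ is smooth and the action is free, so the corresponding chart of $Y^+$ is smooth. The remaining chart is the quotient of $W\cap\{v=1\}$ by $\mu_r$. On $\{v=1\}$ the equation \eqref{eq W} reads $u=g$. So this slice is the affine space with coordinates $x_1,\dots,x_a,y_1,y_2$, on which $\mu_r$ acts with weights $(1^a,-1,-1)$. By Lemma \ref{lemma quotient} we obtain the singular point $p$ and the index of $D^+$.

The divisor $rD^+$ is defined by the section $y_1^r\in R_{-r}$ of the tautological invertible sheaf of degree $r$ on $Y^+$, so it is $f^+$-ample. The last assertion follows from Proposition \ref{prop Y}, since $Y\ratl Y^+$ is an isomorphism in codimension one.
\end{proof}

\section{Flips and flops}\label{sec flips}

It remains to compactify. As $Z\setminus\{o\}$ is smooth, resolution of singularities provides a projective variety $\overline Z$ containing $Z$ as a dense open subset and such that $\overline Z\setminus\{o\}$ is smooth. Gluing along $Z\setminus\{o\}$, we obtain
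\[
X=Y\cup(\overline Z\setminus\{o\}),\qquad X^+=Y^+\cup(\overline Z\setminus\{o\}),
\]
with small proper morphisms to $\overline Z$. We keep the notation $D$ and $D^+$ for the closures of these divisors.

\begin{lemma}\label{lemma compactification}
The varieties $X$ and $X^+$ are projective, $\Q$-factorial and terminal, and $X$ is locally factorial. We have $\rho(X/\overline Z)=1$. The divisors $-D$ and $D^+$ are ample over $\overline Z$.
\end{lemma}

\begin{proof}
We have added only smooth points. So the assertions on singularities follow from Propositions \ref{prop Y} and \ref{prop Yplus} and Lemma \ref{lemma quotient}. In particular $D$ and $rD^+$ are Cartier.

Relative ampleness is local on the base. It holds for $-D$ and $D^+$ over $Z$ by the same propositions, and trivially over $\overline Z\setminus\{o\}$. Hence $X$ and $X^+$ are projective. Finally, all curves contracted by $X\to\overline Z$ lie in $F=\PP^a$, so they are numerically proportional.
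\end{proof}

\begin{theorem}\label{thm flip}
Let $n\geq5$ and $r\geq3$. There is a flip $X\ratl X^+$ of projective $\Q$-factorial terminal $n$-folds such that $X$ is locally factorial and has only hypersurface double points, while $X^+$ has a unique singular point $p$, of type $\frac1r(1^{n-2},-1,-1)$. The Cartier index of $K_{X^+}$ is $r/\gcd(r,n-4)$, and $\mld(p,X^+)=2+(n-4)/r$.
\end{theorem}

\begin{proof}
Take $a=n-2\geq3$. Over $Z$ we have $K_X\sim(a-2)D$ and $K_{X^+}\sim(a-2)D^+$, with $a-2>0$. By Lemma \ref{lemma compactification}, $X\to\overline Z$ is therefore a small $K_X$-negative extremal contraction, and $K_{X^+}$ is ample over $\overline Z$. So $X^+$ is its flip. The singularities are described by Propositions \ref{prop Y} and \ref{prop Yplus}, and the invariants of $p$ by Lemma \ref{lemma quotient}.
\end{proof}

\begin{theorem}\label{thm flop}
Let $r\geq3$. There is a flop $X\ratl X^+$ of projective $\Q$-factorial terminal fourfolds such that $X$ is locally factorial and has only hypersurface double points, while $X^+$ has a unique singular point, of type $\frac1r(1,1,-1,-1)$. In particular $X^+$ carries a Weil divisor of Cartier index $r$.
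\end{theorem}

\begin{proof}
Take $a=2$. Then $K_X$ and $K_{X^+}$ are trivial over $Z$. By Lemma \ref{lemma compactification}, the map $X\ratl X^+$ is the $D$-flop of $X\to\overline Z$. The other assertions follow from Propositions \ref{prop Y} and \ref{prop Yplus}.
\end{proof}

Products with projective spaces give such flops in every dimension $n\geq4$, with the singular point replaced by a family of them.

\begin{proof}[Proof of Corollary \ref{cor main}]
Let $r\to\infty$ in Theorem \ref{thm flip}, with $n$ fixed. On $X$ every Weil divisor is Cartier, the multiplicities are at most $2$, and the embedding dimensions are at most $n+1$. On $X^+$ the Cartier index of the canonical divisor is at least $r/(n-4)$, and the embedding dimension at $p$ is at least $r+1$ by Lemma \ref{lemma quotient}. The numbers $2+(n-4)/r$ are pairwise distinct.
\end{proof}

\begin{remark}
The singularity $\frac1r(1,1,-1,-1)$ is symplectic, since the form $dx_1\wedge dy_1+dx_2\wedge dy_2$ is invariant. In Theorem \ref{thm flop} the singular locus of $X$ is a curve, whereas that of $X^+$ is a point. So having only symplectic singularities does not suffice for a flop to preserve the singularities. The argument of \cite{LP} uses a symplectic form defined along the whole flopping locus.
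\end{remark}

\end{document}
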